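\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ax}[1]{\textup{\textsf{#1}}}
\newcommand{\RCAo}{\ax{RCA}_{0}^{\omega}}
\newcommand{\QFAC}{\ax{QF-AC}}
\newcommand{\HBU}{\ax{HBU}}
\newcommand{\IND}{\ax{IND}}
\newcommand{\BW}{\ax{BW}_{\ax{net}}}
\newcommand{\MCT}{\ax{MCT}^{0}_{\ax{net}}}
\newcommand{\AS}{\ax{AS}_{\ax{net}}}
\newcommand{\CAU}{\ax{CAU}_{\ax{net}}}
\newcommand{\DIN}{\ax{DIN}_{\ax{net}}}
\newcommand{\ARZ}{\ax{ARZ}_{\ax{net}}}

\begin{document}
\title[Nets and the Heine-Borel theorem]{Nets and the Heine-Borel theorem,\\ a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
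\subjclass[2020]{03B30, 03F35}
\keywords{reverse mathematics, higher-order arithmetic, nets, Cousin's lemma}

\begin{abstract}
Sanders has shown that the Heine-Borel theorem for \emph{uncountable} covers follows
from the Bolzano-Weierstrass theorem for nets, in Kohlenbach's base theory for
higher-order Reverse Mathematics. His proof splits into two cases, according to whether
discontinuous functions exist, and one case rests on weak K\"onig's lemma and the coding
of continuous functions. We give a short proof without this case distinction or these
auxiliary results. It consists of one application of the hypothesis, to a net of
rational numbers. The same method yields Sanders' analogous results for five other
theorems about nets.
\end{abstract}

\maketitle

\section{Aim and motivation}

\subsection{Introduction}
Compactness of the unit interval can be expressed through covers, as in Cousin's lemma
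(\cite{cousin}), or through the nets of Moore and Smith (\cite{MS}). In
\emph{Reverse Mathematics} (RM for short), one asks which axioms it takes to pass from
one formulation to the other. Both involve third-order objects, so the natural setting is
Kohlenbach's base theory $\RCAo$ (\cite{K05}).

\smallskip

The main theorem of Sanders' study of nets, \cite[Theorem 3.1]{pilot}, states that
\begin{equation}\label{goal}
\RCAo+\BW\vdash \HBU .
\end{equation}
Here $\BW$ is the Bolzano-Weierstrass theorem for nets indexed by subsets of Baire space,
and $\HBU$ is the Heine-Borel theorem for uncountable covers. The significance of
\eqref{goal} lies in how hard $\HBU$ is to prove in terms of the usual comprehension
axioms (\cite{NS}). Our aim is to show that \eqref{goal} itself has a very easy proof.

\subsection{Summary of results}\label{summary}
First, we prove \eqref{goal} in Section \ref{secBW}, with the same base theory and the
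same class of nets as in \cite{pilot}. We shrink each interval of the cover to one with
rational end-points. Finite chains of such intervals, starting at $0$, are then ordered
by how far to the right they end. This gives a net, and any cluster point of this net
completes some chain to a finite sub-cover.

\smallskip

For comparison, the proof in \cite{pilot} invokes the axiom $(\exists^{2})$, which
provides a functional deciding $(\exists n)(f(n)=0)$ for all $f\in \N^{\N}$. That proof
has the following parts.
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item\label{i} From $\BW$ one derives $\ax{ACA}_{0}$, and hence weak K\"onig's lemma, via
\cite[III.2.2]{simpson}.
\item If $(\exists^{2})$ fails, all functions on $\R$ are continuous, by
\cite[Prop.\ 3.12]{K05}.
\item\label{iii} For continuous functions, $\HBU$ reduces to weak K\"onig's lemma, by the
coding results of \cite[\S4]{K02} and the countable Heine-Borel theorem.
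\item\label{iv} If $(\exists^{2})$ holds, one uses it to compare finite unions of real
intervals, and applies $\BW$ to a net of uncovered points.
\end{enumerate}
Our proof has no counterpart of \eqref{i}--\eqref{iii}. It is about as long as
\eqref{iv} alone, and it does not use $(\exists^{2})$.

\smallskip

Secondly, $\HBU$ is also derived in \cite[\S3]{pilot} from the net versions of monotone
convergence, the anti-Specker property, Cauchy completeness, and the theorems of Dini and
Arzel\`a, each time with the same case distinction. We remove it from all five in
Sections \ref{secMCT} and \ref{secDIN}.

\subsection{Earlier work}
All implications proved below are due to Sanders (\cite{initial,pilot}); only the proofs
are at issue. The idea of considering how far finitely many intervals can reach is
Lebesgue's (\cite{lebesgue}). It is also known as \emph{creeping} (\cite{MR}), and Dean
and Sanders study it in RM in \cite{DS}. Shrinking to rational intervals is a familiar
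device in second-order RM (see \cite[IV.1]{simpson}).

\smallskip

The closest precursor is the proof of \cite[Theorem 3.2]{pilot}, on monotone convergence,
where Lebesgue's argument already takes the form of a net. That net is defined using
$(\exists^{2})$, so parts \eqref{i}--\eqref{iii} are still needed there. Our contribution
is to define the index set, its order, and the net by comparisons of rationals only, which
makes those parts superfluous.

\smallskip

A later route from nets to $\HBU$ passes through the comprehension axiom $\ax{BOOT}$
(\cite{plato}); we need no such intermediate principle. We have not seen the forthcoming
monograph \cite{book}, and our comparison does not extend to it.

\section{Preliminaries}

\subsection{Reverse Mathematics}\label{secRM}
We work in $\RCAo$ as defined in \cite[\S2]{K05}. Objects of type $0$ are natural
numbers, which also code rationals, and objects of type $1$ are elements of Baire space
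$\N^{\N}$. The system has $\lambda$-abstraction, primitive recursion of type $0$,
extensionality, $\Sigma_{1}^{0}$-induction, and the axiom
\begin{equation}\tag{$\QFAC^{1,0}$}
(\forall f^{1})(\exists n^{0})A(f,n)\rightarrow(\exists Y^{2})(\forall f^{1})A(f,Y(f))
\end{equation}
for quantifier-free $A$ with arbitrary parameters. By pairing numbers, this axiom also
applies when $A$ is $\Sigma_{1}^{0}$. Induction for all formulas is denoted $\IND$.

\smallskip

Every $y\in\N^{\N}$ codes a real, via a fast-converging Cauchy sequence, and strict
inequality of reals is $\Sigma_{1}^{0}$. We put $I:=[0,1]$ and
$\tilde{y}:=\max(0,\min(1,y))$. Thus $\tilde{y}\in I$ always, and $\tilde{y}=_{\R}y$ for
$y\in I$. Non-empty finite sequences of type $1$ objects are coded by single type $1$
objects in the usual way. We write $|w|$ for the length of $w$, and $v*w$ for
concatenation.

\smallskip

For $\Psi:\R\rightarrow\R^{+}$, let $I_{y}^{\Psi}:=(y-\Psi(y),y+\Psi(y))$. The
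Heine-Borel theorem for uncountable covers is the statement
\begin{equation}\tag{$\HBU$}
(\forall \Psi:\R\rightarrow\R^{+})(\exists y_{0},\dots,y_{k}\in I)
(\forall t\in I)(\exists i\leq k)(t\in I_{y_{i}}^{\Psi}).
\end{equation}

\subsection{Nets}
As in \cite[Definition 2.4]{pilot}, subsets of $\N^{\N}$ and relations on them are given
by characteristic functions. The following notions are standard (\cite[Ch.\ 2]{kelley}).

\begin{defi}
A \emph{directed set} is a non-empty $D\subseteq\N^{\N}$ with a reflexive and transitive
relation $\preceq$ under which any two elements have an upper bound. A \emph{net} is a map
$x_{d}:D\rightarrow\R$ on a directed set.
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item A property holds \emph{eventually} if, for some $d\in D$, it holds for all
$e\succeq d$.
\item The net \emph{converges} to $z$ if it is eventually in each neighbourhood of $z$.
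It is \emph{increasing} if $d\preceq e$ implies $x_{d}\leq x_{e}$.
\item A \emph{sub-net} is a net $x_{\phi(\beta)}$, where $B$ is directed and
$\phi:B\rightarrow D$ is such that, for each $d\in D$, eventually $\phi(\beta)\succeq d$.
\item A real $z$ is a \emph{cluster point} if for each neighbourhood $U$ of $z$ and each
$d\in D$, there is $e\succeq d$ with $x_{e}\in U$.
\end{enumerate}
\end{defi}

If a sub-net converges to $z$, then $z$ is a cluster point of the original net. Indeed,
given $U$ and $d$, each of $\phi(\beta)\succeq d$ and $x_{\phi(\beta)}\in U$ holds
eventually. As $B$ is directed, some $\beta$ satisfies both, and we take $e:=\phi(\beta)$.
Note also that a cluster point of a net in $I$ lies in $I$.

\section{Main results}

\subsection{The Bolzano-Weierstrass theorem for nets}\label{secBW}
The principle $\BW$ says that every net in $I$ has a convergent sub-net.

\begin{thm}\label{main}
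Over $\RCAo$, $\BW$ implies $\HBU$.
\end{thm}

\begin{proof}
Fix $\Psi:\R\rightarrow\R^{+}$. For every $y\in\N^{\N}$ there are rationals $a,b$ with
\[
\tilde{y}-\Psi(\tilde{y})<a<\tilde{y}<b<\tilde{y}+\Psi(\tilde{y}).
\]
This condition is $\Sigma_{1}^{0}$, so $\QFAC^{1,0}$ provides such rationals as
functionals $a(y),b(y)$. Thus the interval $J_{y}:=(a(y),b(y))$ satisfies
\begin{equation}\label{shrink}
\tilde{y}\in J_{y}\subseteq I_{\tilde{y}}^{\Psi},
\end{equation}
and it suffices to cover $I$ by finitely many $J_{y}$.

\smallskip

Call $w=\langle y_{0},\dots,y_{k}\rangle$ a \emph{chain} if $a(y_{0})<0$ and
$a(y_{i+1})<b(y_{i})$ for all $i<k$. For instance, $\langle 0\rangle$ is a chain. Let $D$
be the set of chains, and define
\[
x_{w}:=\min(b(y_{k}),1)\qquad\text{and}\qquad v\preceq w\ :\leftrightarrow\ x_{v}\leq x_{w}.
\]
These definitions involve finitely many comparisons of rationals, so $D$, $\preceq$ and
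$x_{w}$ exist in $\RCAo$. Since $\preceq$ is a total preorder and $b(y_{k})>0$, we have a
net in $I$. By $\BW$, it has a cluster point $z\in I$.

\smallskip

As $J_{z}$ is a neighbourhood of $z$, some chain $w=\langle y_{0},\dots,y_{k}\rangle$ has
$x_{w}\in J_{z}$. Then $a(z)<x_{w}\leq b(y_{k})$, so appending $y_{k+1}:=z$ to $w$ yields
a chain $v$. Again because $z$ is a cluster point, some $u\succeq v$ has
$x_{u}\in J_{z}$. Hence
\[
\min(b(z),1)=x_{v}\leq x_{u}<b(z),
\]
which forces $b(z)>1$.

\smallskip

It follows that $J_{y_{0}},\dots,J_{y_{k+1}}$ cover $I$. Indeed, suppose $t\in I$ lies in
none of them, so that $a(y_{i})<t$ implies $b(y_{i})\leq t$. Since $a(y_{0})<0\leq t$ and
$a(y_{i+1})<b(y_{i})$, we obtain $a(y_{i})<t$ for all $i\leq k+1$ by
$\Sigma_{1}^{0}$-induction. The case $i=k+1$ gives $b(z)\leq t\leq 1$, a contradiction.
\end{proof}

\begin{rem}
The functionals $a$ and $b$ may take different values on two codes of the same real. This
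is harmless: $\BW$ concerns nets indexed by subsets of Baire space, and $D$ is such a set.
The proof never has to decide an equality or inequality between reals in order to define
an object, which is why $(\exists^{2})$ is not needed.
\end{rem}

\subsection{Monotone nets and related principles}\label{secMCT}
We next consider three principles from \cite[\S3.1]{pilot}. A net is \emph{eventually
bounded away} from a point or set if, for some $\delta>0$, its terms eventually have
distance at least $\delta$ from it. A net is \emph{Cauchy} if, for each $\varepsilon>0$,
all its terms beyond some index are within $\varepsilon$ of each other.
\begin{itemize}
\item $\MCT$: every increasing net in $I$ converges.
\item $\AS$: a net that is eventually bounded away from each point of $I$ is eventually
bounded away from $I$.
\item $\CAU$: every Cauchy net in $I$ converges.
\end{itemize}

\begin{cor}
Over $\RCAo$, each of $\MCT$, $\AS$, and $\CAU+\IND$ implies $\HBU$.
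\end{cor}

\begin{proof}
The proof of Theorem \ref{main} uses $\BW$ only to obtain a cluster point of the net
$x_{w}$. This net is increasing by the definition of $\preceq$, so $\MCT$ provides a
limit, which is a cluster point.

\smallskip

As the net lies in $I$, it is not eventually bounded away from $I$. By $\AS$, there is
$z\in I$ from which it is not eventually bounded away, i.e.\ a cluster point.

\smallskip

Finally, given $n$, use $\IND$ to find the largest $j\leq 2^{n}$ such that
$x_{w}\geq j/2^{n}$ for some $w\in D$. All terms beyond this $w$ lie in
$[j/2^{n},(j+1)/2^{n}]$. Hence the net is Cauchy, and $\CAU$ provides a limit.
\end{proof}

\subsection{Nets of functions}\label{secDIN}
The remaining two principles, from \cite[\S3.2]{pilot}, concern a net of continuous
functions $f_{d}:I\rightarrow\R$ that converges pointwise to a continuous $f$.
\begin{itemize}
\item $\DIN$: if the net is increasing at each point, the convergence is uniform.
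\item $\ARZ$: for all $\varepsilon>0$ and $d\in D$, there are
$d_{0},\dots,d_{m}\succeq d$ such that each $t\in I$ satisfies
$|f_{d_{j}}(t)-f(t)|<\varepsilon$ for some $j\leq m$.
\end{itemize}
Like Sanders, we use piecewise linear bumps, but we place them on the rational intervals
$J_{y}$.

\begin{thm}
Over $\RCAo$, each of $\DIN$ and $\ARZ$ implies $\HBU$.
\end{thm}

\begin{proof}
Fix $\Psi$ and let $J_{y}=(a(y),b(y))$ be as in \eqref{shrink}. For non-empty finite
sequences $v,w$ of type $1$ objects, let $v\preceq w$ mean that $|v|\leq|w|$ and that each
$J_{v(i)}$ occurs among the $J_{w(j)}$. This relation only compares rationals. It is
reflexive and transitive, and $v*w$ is an upper bound for $v$ and $w$. Define
\[
g_{y}(t):=\max\big(0,\min(t-a(y),b(y)-t)\big),\qquad
f_{w}(t):=\min\Big(1,\,|w|\cdot\max_{i<|w|}g_{w(i)}(t)\Big).
\]
The $f_{w}$ are piecewise linear with rational data computed from $w$, so they form a net
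of continuous functions in $\RCAo$. This net is increasing at each point.

\smallskip

For $t\in I$ we have $t\in J_{t}$, so $n\cdot g_{t}(t)\geq1$ for some $n\geq 1$. If $v$
consists of $n$ copies of $t$, then $f_{w}(t)=1$ for all $w\succeq v$. Thus the net
converges pointwise to $1$. Either principle, applied with $\varepsilon=1$, now yields
$w_{0},\dots,w_{m}$ such that each $t\in I$ has $f_{w_{j}}(t)>0$ for some $j\leq m$. Since
$g_{y}$ is positive only on $J_{y}$, the intervals $J_{y}$ for $y$ in
$w_{0}*\dots*w_{m}$ cover $I$.
\end{proof}

\end{document}
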